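\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\FF{\mathbb{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A short proof of the bipartite Gluck theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai, Nevo, and Novik proved that planar bipartite graphs have no
nonzero stress in a generic $(2,2)$-embedding, and that the maximal ones
are $(2,2)$-rigid. We derive their theorem from one identity: if each
vertex $v$ is placed at $(1,x_v)$ over a field of characteristic two,
then every stress $w$ of a planar bipartite graph satisfies
$\sum_{ab}x_ax_bw_{ab}^2=0$. The identity takes a few lines to verify,
and when the $x_v$ are indeterminates its terms cannot cancel. The
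argument uses no induction and never modifies the graph.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Gluck's theorem and its bipartite counterpart}

Euler's bound of $3N-6$ on the number of edges of a planar graph with
$N\geq 3$ vertices has the following classical strengthening
\cite{Gluck}. (Graphs are finite and simple throughout.)

\begin{prop}[Gluck]\label{prop:Gluck}
If the vertices of a planar graph are placed generically in $\R^3$, then
the resulting bar-and-joint framework has no nonzero equilibrium stress.
\end{prop}

For bipartite graphs Euler's bound is $2N-4$, and Kalai, Nevo, and Novik
\cite{KNN} developed the rigidity theory that matches it. We need only
its $(2,2)$ case. Let $G=(A\uplus B,E)$ be a bipartite graph with $N$
vertices; the letters $a$ and $b$ always stand for vertices of $A$ and
$B$, respectively. A \emph{$(2,2)$-embedding} of $G$ is a map
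$\phi:A\uplus B\to\R^2$. (In \cite{KNN} the two sides are mapped to the
two factors of $\R^2\times\R^2$; we identify each factor with $\R^2$.)
It is \emph{generic} if its $2N$ coordinates are algebraically
independent over $\Q$. A \emph{stress} of $\phi$ is a function $w$ on
$E$ such that
\begin{equation}\label{eq:stress}
\sum_{v\,:\,uv\in E} w_{uv}\,\phi(v)=0\qquad\mbox{for every vertex }u.
\end{equation}
This definition makes sense with any field in place of $\R$. A
\emph{motion} of $\phi$ is a map $V:A\uplus B\to\R^2$ such that
\begin{equation}\label{eq:motion}
\langle V(a),\phi(b)\rangle+\langle V(b),\phi(a)\rangle=0
\end{equation}
for every $ab\in E$. We call $\phi$ \emph{$(2,2)$-stress free} if its
only stress is $0$, and \emph{$(2,2)$-rigid} if each of its motions
satisfies \eqref{eq:motion} for all pairs $(a,b)\in A\times B$. Finally,
a planar $G$ is \emph{maximal} if no edge between $A$ and $B$ can be
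added to it without losing planarity.

Our purpose is to give a short proof of the main theorem of \cite{KNN},
stated there as Theorem 1.5.

\begin{theo}[Kalai--Nevo--Novik]\label{thm:main}
Let $G$ be a planar bipartite graph and let $\phi$ be a generic
$(2,2)$-embedding of $G$. Then
\begin{enumerate}
\item[1.] $\phi$ is $(2,2)$-stress free;
\item[2.] if $G$ is maximal, then $\phi$ is $(2,2)$-rigid as well.
\end{enumerate}
\end{theo}

The substance of the theorem is Part 1. Part 2 follows from it by
counting dimensions. Part 1 also translates into the following statement
\cite[Theorems 1.8 and 4.1]{KNN} about the balanced shifting $G^{b,<}$
of Babson and Novik \cite{BN}; the definitions are recalled in Section
\ref{sec:consequences}.

\begin{theo}[Kalai--Nevo--Novik]\label{thm:shift}
For every planar bipartite graph $G$ and every $(2,2)$-admissible order
$<$, the graph $G^{b,<}$ has no subgraph isomorphic to $K_{3,3}$.
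\end{theo}

\subsection{Contractions, orientations, and squares}

The proof in \cite{KNN} is an induction modeled on Whiteley's proof
\cite{Whiteley} of Proposition \ref{prop:Gluck}. One completes $G$ to a
quadrangulation, finds two opposite vertices of a face with exactly two
common neighbors, checks that identifying them gives a smaller
quadrangulation, and proves a Contraction Lemma to carry stress freeness
back. Another possible route is Bernstein's criterion \cite{Bernstein}:
a bipartite graph is generically $(2,2)$-stress free exactly when it has
an orientation with no directed and no alternating cycles. Sufficiency
now has elementary proofs \cite{BDGGL,Tyomkyn}, but on top of such a
proof one must still construct the orientation.

We replace these steps by a single computation. It suffices to treat
$\phi(v)=(1,x_v)$, where the $x_v$ are indeterminates over $\FF_2$. In
that setting planarity forces every stress to satisfy
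\begin{equation}\label{eq:squares}
\sum_{ab\in E}x_ax_b\,w_{ab}^2=0,
\end{equation}
and the parities of the exponents in \eqref{eq:squares} show that $w=0$.

Two ideas here are borrowed. Integrating a stress to functions on the
faces goes back to Maxwell's reciprocal figures \cite{Maxwell}. Passing
to characteristic two, where a quadratic form with generic coefficients
can be shown to have no nontrivial zero, is the anisotropy method of
Papadakis and Petrotou \cite{PP}; see also \cite{KX}. Oba \cite{Oba}
adapted that method to face rings of balanced complexes and noted a
connection with bipartite rigidity. The closest work is that of
Adiprasito and Hakavuori \cite[Theorems B and 8.3]{AH}. They express
squares in the face ring of a sphere as weighted counts of crossings,
and show that a complex with vanishing mod two van Kampen obstruction
has no nonzero stress in generic position. Identity \eqref{eq:squares}
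is a bipartite relative of their formula, and it is put to the same use.
What we contribute is its direct derivation, which needs no face rings,
degree maps, or obstruction theory, and the resulting proof of Theorem
\ref{thm:main}.

Section \ref{sec:prelim} records a textbook fact about flows in plane
graphs. Section \ref{sec:stresses} contains the identity and the proof
of Part 1 of Theorem \ref{thm:main}. Section \ref{sec:consequences}
supplies the routine deductions of Part 2 and of Theorem
\ref{thm:shift}. None of the results cited above is used in the proofs.

\section{Preliminaries on plane bipartite graphs}\label{sec:prelim}

Fix a field $\K$ and a crossing-free drawing of $G=(A\uplus B,E)$ in the
plane. We do not assume that $G$ is connected. Direct every edge from
$A$ to $B$. A function $z:E\to\K$ is a \emph{circulation} if for each
vertex $u$ its values on the edges at $u$ add up to zero. For a
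$\K$-valued function $h$ on the faces, define $\delta h:E\to\K$ by
\[
\delta h(ab)=h(\mbox{face to the left of }ab)
-h(\mbox{face to the right of }ab).
\]
The two faces are allowed to coincide.

\begin{lem}\label{lem:potential}
The circulations are exactly the functions of the form $\delta h$.
Moreover, if $\delta h$ vanishes on all edges at a vertex $u$, then $h$
is constant on the faces around $u$.
\end{lem}

\begin{proof}
The edges at $u$ all point away from $u$ or all point toward it. Hence a
small circle around $u$, suitably oriented, crosses each of them from
right to left, and the values of $\delta h$ on these edges are the
successive jumps of $h$ along the circle. This shows that $\delta h$ is
a circulation, and it proves the second assertion.

Conversely, as in any directed graph, the circulations are spanned by
the unit flows around cycles (here, cycles with alternating weights
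$\pm1$). The unit flow around a cycle is $\pm\delta h$, where $h$ is $1$
on the faces inside the cycle and $0$ on the faces outside.
\end{proof}

\section{Stresses of plane bipartite graphs}\label{sec:stresses}

This section proves Part 1 of Theorem \ref{thm:main}. Planarity enters
only through the following identity, which holds over every field.

\begin{lem}[Square Lemma]\label{lem:square}
Let $G$ be a plane bipartite graph, let $x_v\in\K$ for each vertex $v$,
and let $w$ be a stress of the map $v\mapsto(1,x_v)$. Then $w=\delta h$
for some function $h$ on the faces, and every such $h$ satisfies
\begin{equation}\label{eq:identity}
\sum_{ab\in E}x_ax_b\;\delta(h^2)(ab)=0.
\end{equation}
\end{lem}

\begin{proof}
Condition \eqref{eq:stress} reads $\sum_v w_{uv}=\sum_v x_vw_{uv}=0$ at
every vertex $u$. Hence $(w_{ab})$, $(x_aw_{ab})$, and $(x_bw_{ab})$ are
three circulations, and Lemma \ref{lem:potential} provides functions
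$h,P,Q$ on the faces with
\[
\delta h(ab)=w_{ab},\qquad \delta P(ab)=x_aw_{ab},\qquad
\delta Q(ab)=x_bw_{ab}.
\]
For a fixed $a$, the function $\delta(x_ah-P)$ vanishes on the edges at
$a$; for a fixed $b$, the function $\delta(x_bh-Q)$ vanishes on the
edges at $b$. By the same lemma there are constants $c_a,c_b\in\K$ such
that
\[
x_ah=P+c_a\ \mbox{ around }a,\qquad x_bh=Q+c_b\ \mbox{ around }b.
\]
Both equations hold on each of the two faces beside an edge $ab$.
Multiply them, and subtract the value on the right face from the value
on the left face. The term $c_ac_b$ drops out, leaving
\[
x_ax_b\;\delta(h^2)(ab)
=\delta(PQ)(ab)+c_a\,\delta Q(ab)+c_b\,\delta P(ab).
\]
Now $\delta(PQ)$, $\delta Q$, and $\delta P$ are circulations. So each
of the first two terms on the right sums to zero over the edges at any
given $a$, and the third sums to zero over the edges at any given $b$.
Summing over $E$ yields \eqref{eq:identity}.
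\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1]
Let $\K$ be the field of rational functions over $\FF_2$ in
indeterminates $x_v$, $v\in A\uplus B$, and let $w$ be a stress of
$v\mapsto(1,x_v)$. After clearing denominators we may assume that all
$w_{ab}$ are polynomials. Squaring is additive in characteristic two, so
$\delta(h^2)=(\delta h)^2=w^2$, and the Square Lemma gives
\[
\sum_{ab\in E}x_ax_b\,w_{ab}^2=0.
\]
For the same reason, all exponents in $w_{ab}^2$ are even. Thus in each
monomial of $x_ax_bw_{ab}^2$ the variables with odd exponent are exactly
$x_a$ and $x_b$. As $G$ is simple, different edges contribute different
monomials, and therefore $w=0$.

To return to $\R$, let $R(\phi)$ be the $|E|\times 2N$ coefficient
matrix of the linear system \eqref{eq:motion}. Each entry is $0$ or a
coordinate of $\phi$, and the linear dependencies among the rows are the
stresses. We have just shown that some $|E|\times|E|$ minor of
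$R(\phi)$, viewed as an integer polynomial in the coordinates of $\phi$,
is nonzero after substituting $\phi(v)=(1,x_v)$ and reducing modulo $2$.
It is then a nonzero polynomial, so it does not vanish at a generic real
$\phi$.
\end{proof}

\begin{rem}\label{rem:Dehn}
It is asked in \cite[Section 4]{KNN} whether the Dehn--Alexandrov
theorem, in which convexity takes the place of genericity, has a
bipartite version. Over $\R$ the Square Lemma gives a statement of this
kind. Grouped by faces, \eqref{eq:identity} becomes
$\sum_f\alpha(f)h(f)^2=0$, where $\alpha(f)$ is the sum of $x_ax_b$ over
the edges with $f$ on their left minus the same sum over the edges with
$f$ on their right. We may take $h=0$ on the unbounded face. Hence
\emph{if $\alpha(f)>0$ for every bounded face $f$, then
$v\mapsto(1,x_v)$ is $(2,2)$-stress free.} For a bounded quadrilateral
face with vertices $a,b,a',b'$ in counterclockwise order,
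$\alpha(f)=(x_a-x_{a'})(x_b-x_{b'})$.
\end{rem}

\section{Maximal graphs and balanced shifting}\label{sec:consequences}

The two remaining assertions follow from Part 1 by standard arguments
(compare \cite[Lemmas 2.3, 4.2, and 4.3]{KNN}). We include them to keep
the paper self-contained.

\subsection{Rigidity of maximal graphs}

We need the familiar edge count for maximal graphs.

\begin{lem}\label{lem:count}
A maximal planar bipartite graph with $|A|,|B|\geq2$ has at least $2N-4$
edges.
\end{lem}

\begin{proof}
The graph is connected, since otherwise some $a$ and $b$ lie in
different components and can be joined. Consider a face $f$ of a
drawing. Its boundary walk visits at least two vertices of each side: if
$u$ were the only vertex it visits on some side, then the walk would run
through all edges at $u$, each ending in a leaf, and $G$ would be a
star. By maximality, any $a$ and $b$ on the boundary of $f$ are
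adjacent. So the walk cannot visit three vertices of one side, as
joining these to a new vertex inside $f$ would produce a plane
$K_{3,3}$. The vertices of $f$ therefore span a $4$-cycle. An edge of a
cycle has different faces on its two sides, so the walk has length at
most $4$. By Euler's formula there are $2-N+|E|$ faces, whence
$2|E|\leq4(2-N+|E|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
If a side has at most one vertex, then maximality gives $E=A\times B$,
and there is nothing to prove. Otherwise, by Part 1 and Lemma
\ref{lem:count}, the space of motions $\ker R(\phi)$ has dimension
$2N-|E|\leq4$. For every real $2\times2$ matrix $M$, the map
\[
V(a)=M\phi(a),\qquad V(b)=-M^{\mathsf T}\phi(b)
\]
satisfies \eqref{eq:motion} for all $(a,b)\in A\times B$. Since
$\phi(A)$ spans $\R^2$, these maps form a $4$-dimensional space. Hence
there are no other motions.
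\end{proof}

\subsection{Balanced shifting}

Write $A=\{1<\dots<n\}$ and $B=\{1'<\dots<m'\}$, where $n,m\geq2$. A
total order $<$ on $A\uplus B$ is \emph{$(2,2)$-admissible} if it
extends these two orders and its four smallest elements form the set
$S=\{1,2,1',2'\}$. Take an $n\times n$ matrix $(\theta_{ia})$ and an
$m\times m$ matrix $(\theta_{j'b})$ whose entries are real and
algebraically independent over $\Q$. To each pair $ij'\in A\times B$
attach the vector
\[
t_{ij'}=(\theta_{ia}\theta_{j'b})_{ab\in E}\in\R^E.
\]
(This is the element $\theta_i\theta_{j'}$ of the Stanley--Reisner ring
in \cite[Section 2]{KNN}, written in the monomial basis.) The edges of
the \emph{balanced shifting} $G^{b,<}$ are the pairs whose vector is not
in the span of the vectors of lexicographically earlier pairs.

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Suppose $w\in\R^E$ is orthogonal to $t_{ij'}$ for all pairs $ij'$ that
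meet $S$. Both matrices are invertible, so
$\sum_a w_{ab}\theta_{ia}=0$ for $i\leq2$ and all $b$, and
$\sum_b w_{ab}\theta_{j'b}=0$ for $j\leq2$ and all $a$. In other words,
$w$ is a stress of the generic embedding
$\phi(a)=(\theta_{1a},\theta_{2a})$,
$\phi(b)=(\theta_{1'b},\theta_{2'b})$, and $w=0$ by Part 1 of Theorem
\ref{thm:main}. Thus the vectors of the pairs meeting $S$ span $\R^E$.
These pairs come first in the lexicographic order, so every edge of
$G^{b,<}$ meets $S$. A copy of $K_{3,3}$, however, would have a vertex
outside $S$ on each side, and hence an edge that misses $S$.
\end{proof}

\end{document}
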